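\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\nel}{\mathrm{ne}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\up}{\mathtt{u}}
\newcommand{\dn}{\mathtt{d}}

\begin{document}

\title{A short bijection for maximal increasing sequences in fillings of almost-moon polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poznanovi\'c and Yan proved that when two adjacent rows of an almost-moon polyomino are interchanged, and no other row is exceptional, the 01-fillings of the two shapes are in a bijection that preserves the column sums and the size of the longest northeast chain. We give a short, self-contained proof of this theorem. Our bijection is defined by a single rule and is visibly invertible. Its correctness comes down to the fact that two lattice paths cross. Combined with bracket matching, the same argument gives a bijection on $\mathbb{N}$-fillings that also preserves the row sums. This contains the second theorem of Poznanovi\'c and Yan and answers their question about fillings with at most one 1 in each column.
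\end{abstract}

\section{Introduction}

Chen, Deng, Du, Stanley and Yan~\cite{CDDSY} showed that the sizes of the largest crossing and the largest nesting have a symmetric joint distribution over matchings and set partitions. Krattenthaler~\cite{Krattenthaler} recast this as a statement about chains in fillings of Ferrers diagrams. Jonsson~\cite{Jonsson} and Jonsson and Welker~\cite{JW} found that the number of 01-fillings of a stack polyomino with a given number of 1's and no northeast chain of a given size is determined by the column lengths. Rubey~\cite{Rubey} extended their theorem to moon polyominoes by means of the RSK correspondence, promotion and inclusion-exclusion.

The first fully bijective proof of Rubey's theorem is due to Poznanovi\'c and Yan~\cite{PY}. They introduced almost-moon polyominoes, a class large enough that rows can be reordered one adjacent interchange at a time, and constructed a bijection for each interchange. They first apply a provisional map, and then proceed in one of three ways according to whether the longest chain has kept its size, grown or shrunk. The verification takes eight lemmas. The central one, \cite[Lemma~12]{PY}, examines seven configurations of two chains, most of which split further.

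The aim of this paper is to prove their theorem without these case distinctions. The two interchanged rows overlap in a block of height two. We single out some columns of the block by a test that looks only at the entries \emph{outside} the block. In these columns the entries move with their rows, and in the other columns of the block they stay where they are. The map does not affect the test, so it is clear how to undo it. Two short lemmas show that it preserves the size of the longest chain. The same two lemmas then give a second bijection, which preserves row sums as well.

Several ingredients come from earlier work. From~\cite{PY} we take the setting, the sorting argument in Corollary~\ref{cor}, and the idea of leaving the block in place while shifting some of its entries vertically. Our Lemma~\ref{lem:cross} is a form of their Lemma~12, and their proof also splices two chains. We prove it by exchanging the tails of two lattice paths, which is the standard argument for the Monge property of alignment graphs (see, e.g., \cite{Tiskin}). The operation on words in Section~\ref{S:rows} is the reflection of Lascoux and Sch\"utzenberger~\cite{LS}. The main new ingredient is the test that selects the columns. No result of these papers is assumed in the proofs.

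We know of no other proof of the theorem of~\cite{PY}. Later work on moon polyominoes has gone in other directions. Guo and Poznanovi\'c~\cite{GP} and Bloom and Saracino~\cite{BS} use $K$-theoretic tableau algorithms to control northeast and southeast chains together, for fillings with at most one 1 per column. Johnson and Liu~\cite{JL} lift Rubey's bijections to piecewise-linear and birational maps.

Section~\ref{S:notation} fixes the notation and states the results. The main theorem is proved in Section~\ref{S:columns} and the version with row sums in Section~\ref{S:rows}. Section~\ref{S:remarks} comments on the hypotheses.

\section{Notation and statements of the main results}\label{S:notation}

The \emph{cell} $(x,y)\in\mathbb{Z}^2$ is the unit square whose northeast corner is the point $(x,y)$. It lies in column $x$ and at height $y$. A \emph{polyomino} is a finite set of cells. Empty rows have no effect on the chains defined below, so we assume that the rows are at consecutive heights. When comparing rows, we identify each row with the set of columns that it meets.

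A polyomino has \emph{nested rows} if every row is an interval and, of any two rows, one contains the other. A row is \emph{exceptional} if there is a longer row somewhere above it and a longer row somewhere below it. A polyomino with nested rows is a \emph{moon polyomino} if it has no exceptional row, and an \emph{almost-moon polyomino} if it has at most one.

Write $(x,y)<(x',y')$ if $x<x'$ and $y<y'$. A \emph{diagonal} is a set of cells $z_1<\dots<z_m$ of the polyomino such that every row it meets contains every column it meets. This is the submatrix condition of~\cite{PY}. Every subset of a diagonal is a diagonal.

A \emph{filling} $M$ assigns a nonnegative integer to each cell, and a cell is \emph{occupied} if its entry is not zero. A \emph{northeast chain}, or simply a \emph{chain}, is a diagonal of occupied cells. We write $\nel(M)$ for the largest number of cells in a chain of $M$. Let $\F(\M)$ be the set of 01-fillings of $\M$. Let $\A(\M,\br,\bc)$ be the set of all fillings of $\M$ with row sums $\br$ and column sums $\bc$.

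Call an interchange of two adjacent rows \emph{allowed} if none of the remaining rows is exceptional. This condition holds before the interchange exactly when it holds afterwards. The main theorem is the following. Its case of almost-moon polyominoes is \cite[Theorem~1]{PY}.

\begin{thm}\label{thm1}
Let $\M$ have nested rows, and let $\N$ be obtained from $\M$ by an allowed interchange. There is a bijection
\[
\phi_{\M,\N}:\F(\M)\longrightarrow\F(\N)
\]
that preserves the column sums and satisfies $\nel(\phi_{\M,\N}(M))=\nel(M)$ for all $M\in\F(\M)$. Its inverse is $\phi_{\N,\M}$.
\end{thm}

If entries larger than 1 are permitted, the row sums can be preserved too.

\begin{thm}\label{thm2}
Let $\M$ and $\N$ be as in Theorem~\ref{thm1}. Let $\br$ and $\bc$ be arbitrary, and let $\br'$ be $\br$ with the entries for the two interchanged rows transposed. There is a bijection
\[
\psi_{\M,\N}:\A(\M,\br,\bc)\longrightarrow\A(\N,\br',\bc)
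\]
that preserves $\nel$. Its inverse is $\psi_{\N,\M}$.
\end{thm}

If all row sums, or all column sums, are at most 1, then the fillings in Theorem~\ref{thm2} are 01-fillings. The first case gives \cite[Theorem~3]{PY}. The second is posed as an open problem in \cite[Section~5]{PY}. For moon polyominoes, bijections on $\mathbb{N}$-fillings with prescribed row and column sums go back to Rubey~\cite{Rubey}.

As in~\cite{PY}, these maps can be composed to reorder the rows. In particular we recover Rubey's theorem.

\begin{cor}\label{cor}
Let $\M$ and $\sigma\M$ be almost-moon polyominoes that differ by a permutation $\sigma$ of the rows. There is a bijection $\F(\M)\to\F(\sigma\M)$ preserving $\nel$ and the column sums, and a bijection $\A(\M,\br,\bc)\to\A(\sigma\M,\sigma\br,\bc)$ preserving $\nel$. The number of 01-fillings of $\M$ with $n$ ones and a given value of $\nel$ depends only on the multiset of column lengths of $\M$.
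\end{cor}

\begin{proof}
We sort the rows by allowed interchanges. If a row $R$ is exceptional, then the row just below it is not, and so is at least as long as $R$. Interchanging the two is allowed, and afterwards only $R$ can be exceptional. We repeat this until we reach a moon polyomino. Next we move a shortest row down to the bottom, then a shortest remaining row down to the position above it, and so on. Only the moving row can be exceptional, since all shorter rows are already sorted. At the end the lengths decrease weakly from top to bottom, and equal rows can be interchanged freely. Sorting both $\M$ and $\sigma\M$ thus expresses $\sigma$ as a product of allowed interchanges, and the two theorems give the bijections.

For the last claim, reflect the sorted polyomino in the line $y=x$. This preserves chains. It produces a moon polyomino with right-justified rows whose lengths are the column lengths of $\M$. Sorting again gives a shape that is determined, up to translation, by those lengths.
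\end{proof}

\section{Maximal increasing sequences in fillings with fixed column sums}\label{S:columns}

In this section we construct $\phi_{\M,\N}$ and prove Theorem~\ref{thm1}. Let $S\subseteq L$ be the two interchanged rows, named arbitrarily if they are equal. They keep their names in $\N$. The \emph{block} $B$ consists of the cells of these two rows that lie in the columns of $S$. It has the same position in $\M$ and in $\N$.

Fix a filling $M$ of $\M$, with arbitrary entries. An \emph{outer cell} is an occupied cell outside $B$. Throughout, $k$ is the largest size of a chain of outer cells. A cell of $B$, occupied or not, is \emph{hot} if it forms a diagonal together with $k$ outer cells. Thus $\nel(M)\ge k$, and $\nel(M)\ge k+1$ if some hot cell is occupied.

A diagonal that meets $S$ has all its columns in $S$. Since $S$ and $L$ are adjacent, we have the following two facts.
\begin{itemize}
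\item[(A)] If a diagonal has all its columns in $S$ and exactly one cell in $B$, then that cell can be replaced by the other cell of $B$ in the same column. In particular, if the $S$-cell of a column is hot, then so is its $L$-cell.
\item[(B)] A diagonal with at most one cell in $B$ meets at most one of $S$ and $L$, so it remains a diagonal when the rows are interchanged. Hence, if the entries outside $B$ move with their rows, then $k$ is unchanged, and each of $S$ and $L$ has its hot cells in the same columns as before.
\end{itemize}
Call a column of $B$ \emph{mixed} if its $L$-cell is hot and its $S$-cell is not, and \emph{pure} otherwise. By (A), the two cells of a pure column are both hot or both not hot.

\begin{defi}\label{def:phi}
The filling $\phi_{\M,\N}(M)$ is obtained by interchanging $S$ and $L$ as follows. The entries of $B$ in pure columns keep their positions in the plane. All other entries move with their rows.
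\end{defi}

No entry leaves its column, so column sums are preserved and 01-fillings go to 01-fillings. By (B), the new filling has the same $k$ and the same pure columns as $M$. Therefore $\phi_{\N,\M}(\phi_{\M,\N}(M))=M$.

\begin{exa}
In Figure~\ref{fig:example} we have $k=2$. The only hot cell is the $L$-cell of the fourth column, so this is the only mixed column. Both fillings have $\nel=2$. Moving all entries with their rows would create a chain of size 3, and so would leaving the whole block in place.
\end{exa}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\fill[gray!35] (3,2) rectangle (4,3);
\draw (0,0) grid (5,1);
\draw (0,1) grid (4,2);
\draw (0,2) grid (5,4);
\draw[very thick] (0,1) rectangle (4,3);
\foreach \x/\y in {2.5/0.5,1.5/1.5,3.5/1.5,0.5/2.5,2.5/3.5,4.5/3.5}
  \fill (\x,\y) circle (4pt);
\node at (-0.6,1.5) {$S$};
\node at (-0.6,2.5) {$L$};
\draw[|->] (6,2) -- (8.5,2) node[midway,above] {$\phi_{\M,\N}$};
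\begin{scope}[xshift=10.5cm]
\fill[gray!35] (3,1) rectangle (4,2);
\draw (0,0) grid (5,2);
\draw (0,2) grid (4,3);
\draw (0,3) grid (5,4);
\draw[very thick] (0,1) rectangle (4,3);
\foreach \x/\y in {2.5/0.5,1.5/1.5,3.5/2.5,0.5/2.5,2.5/3.5,4.5/3.5}
  \fill (\x,\y) circle (4pt);
\node at (-0.6,1.5) {$L$};
\node at (-0.6,2.5) {$S$};
\end{scope}
\end{tikzpicture}
\caption{Dots mark the 1's. The block is outlined and the hot cell is shaded.}
\label{fig:example}
\end{figure}

It remains to show that $\nel$ is preserved. Lemma~\ref{lem:cross} is the crossing argument. Lemma~\ref{lem:two} uses it to show that $\nel(M)$ can exceed $k$ in only two ways, and the map respects both.

\begin{lem}\label{lem:cross}
Let $C$ be a chain of size $k+1$ that contains a cell $s$ of $S$ and a cell $t$ of $L$. If the $L$-cell $s'$ in the column of $s$ is hot, then $s$ or $t$ is hot.
\end{lem}

\begin{proof}
Rotating by $180^\circ$ if necessary and translating, we may assume that $s=(i,0)$, $s'=(i,1)$ and $t=(j,1)$, where $i<j$. Let $D$ be a diagonal consisting of $s'$ and $k$ outer cells. Write
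\[
C=C^-\cup\{s,t\}\cup C^+,\qquad D=D^-\cup\{s'\}\cup D^+,
\]
where the signs $-$ and $+$ mark the cells that precede and follow the displayed ones. The sets $C^\pm$ and $D^\pm$ consist of outer cells.

Let $P$ and $Q$ be shortest rows met by $C$ and $D$, respectively. If $Q\subseteq S$, then $s$ is hot by (A). So assume that $P\subseteq S\subseteq Q$. Let $p$ and $q$ be the last columns of $P$ and $Q$, and let $h$ and $g$ be the greatest heights of rows containing $P$ and $Q$, respectively. Then $j\le p\le q$ and $1\le g\le h$. The rows at heights $1$ and $g$ contain $Q$, and no row above $L$ is exceptional. Hence
\begin{equation}\label{eq:convex}
\text{every row at a height $y$ with $1\le y\le g$ contains $Q$.}
\end{equation}

We use lattice paths with steps $(1,0)$, $(0,1)$ and $(1,1)$. Draw one from $(j,1)$ to $(p,h)$ whose $(1,1)$ steps run through exactly the cells of $C^+$. Draw another from $(i,1)$ to $(q,g)$ whose $(1,1)$ steps run through exactly the cells of $D^+$. See Figure~\ref{fig:cross}. The first path crosses the rectangle $[j,p]\times[1,g]$ from bottom to top, and the second crosses it from left to right, so they meet in it. Distinct steps can meet only at their endpoints. Thus the paths share a lattice point $v$ of this rectangle.

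Split $C^+$ into the cells $C_1$ traversed before $v$ and the cells $C_2$ traversed after $v$. Split $D^+$ into $D_1$ and $D_2$ in the same way. Put
\[
C'=C^-\cup\{s\}\cup D_1\cup C_2,\qquad D'=D^-\cup\{t\}\cup C_1\cup D_2 .
\]
The cells of $C_1\cup D_1$, as well as $s$ and $t$, lie southwest of $v$, and those of $C_2\cup D_2$ lie northeast of $v$. Also $s$ precedes the cells of $D^+$, and $t$ follows those of $D^-$. So both sets are increasing in the order written. Both are diagonals:
\begin{itemize}
\item All rows met by $C'$ contain $P$, because $P\subseteq Q$. All its columns lie in $P$, because those of $D_1$ lie between $i$ and $p$.
\item All columns of $D'$ lie in $Q$, because $P\subseteq Q$. All rows met by $D'$ contain $Q$, because \eqref{eq:convex} applies to $t$ and to the cells of $C_1$.
\end{itemize}
Finally, $|C'|+|D'|=|C|+|D|-1=2k+1$. One of the two diagonals therefore consists of $s$ or $t$ together with at least $k$ outer cells. Hence $s$ or $t$ is hot.
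\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\draw[gray] (0,-1) -- (0,6) -- (6,6) -- (6,-1);
\draw[gray] (-1,0) rectangle (9,4);
\draw (1,-1) rectangle (2,0);
\draw (1,0) rectangle (2,1);
\draw (3,0) rectangle (4,1);
\node at (1.5,-0.5) {$s$};
\node at (1.5,0.5) {$s'$};
\node at (3.5,0.5) {$t$};
\draw[very thick] (4,1) -- (5,2) -- (5,4) -- (6,5) -- (6,6);
\draw[very thick,dashed] (2,1) -- (4,3) -- (7,3) -- (8,4) -- (9,4);
\foreach \x/\y in {4.5/1.5,5.5/4.5,2.5/1.5,3.5/2.5,7.5/3.5}
  \fill (\x,\y) circle (4pt);
\draw[fill=white] (5,3) circle (4pt);
\node at (4.6,3.4) {$v$};
\node at (5.3,1.3) {$C_1$};
\node at (4.9,5) {$C_2$};
\node at (2.4,2.5) {$D_1$};
\node at (8.2,3.1) {$D_2$};
\node[right] at (6,6) {$(p,h)$};
\node[right] at (9,4) {$(q,g)$};
\end{tikzpicture}
\caption{The paths through $C^+$ (solid) and $D^+$ (dashed).}
\label{fig:cross}
\end{figure}

\begin{lem}\label{lem:two}
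If $\nel(M)>k$, then at least one of the following holds.
\begin{itemize}
\item[\textup{(a)}] $\nel(M)=k+1$ and some hot cell is occupied.
\item[\textup{(b)}] Some longest chain has two cells in $B$, both in pure columns.
\end{itemize}
\end{lem}

\begin{proof}
Let $C$ be a longest chain. It has at most $k$ outer cells, so it has one or two cells in $B$. If it has one, then $|C|=k+1$ and that cell is hot, so (a) holds. Suppose it has two, $s$ in $S$ and $t$ in $L$. Then all its columns lie in $S$.

If $|C|=k+2$, apply (A) to $C\setminus\{t\}$ and to $C\setminus\{s\}$. This shows that all four cells of $B$ in the columns of $s$ and $t$ are hot, so (b) holds.

If $|C|=k+1$ and (a) fails, then neither $s$ nor $t$ is hot. By Lemma~\ref{lem:cross}, the $L$-cell in the column of $s$ is not hot either. So neither column has a hot $L$-cell, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
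Let $N=\phi_{\M,\N}(M)$. Since $M=\phi_{\N,\M}(N)$, it suffices to show that $\nel(N)\ge\nel(M)$. This follows from (B) if $\nel(M)=k$. Otherwise we apply Lemma~\ref{lem:two}.

In case (a), the entry of the occupied hot cell lands in a hot cell of $N$. Indeed, in a mixed column it remains in $L$, and in a pure column both cells are hot. Hence $\nel(N)\ge k+1$. In case (b), no entry of the chain moves. Its columns lie in both $S$ and $L$, so it is also a chain of $N$.
\end{proof}

\section{Maximal increasing sequences in fillings with fixed row and column sums}\label{S:rows}

We keep the notation of Section~\ref{S:columns} and prove Theorem~\ref{thm2}. Only the treatment of the pure columns has to change.

If a pure column of $B$ has upper entry $a$ and lower entry $b$, encode it by the \emph{segment} $\up^a\dn^b$. Concatenate the segments from left to right into a word $w$. Regard $\dn$ as an opening bracket and $\up$ as a closing bracket, and match them in the usual way, by repeatedly striking out a factor $\dn\up$. The unmatched letters spell a word $\up^m\dn^n$. Let $w^*$ be the result of overwriting them with $\up^n\dn^m$.

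The same factors can be struck out of $w^*$, and they leave $\up^n\dn^m$. So $w$ and $w^*$ have the same matched letters, and $w^{**}=w$. Since a factor $\dn\up$ always consists of matched letters,
\begin{equation}\label{eq:factors}
\text{$w$ and $w^*$ have their factors $\dn\up$ in the same positions.}
\end{equation}
Cut $w^*$ into segments at the same places as $w$. By \eqref{eq:factors}, no segment contains a factor $\dn\up$, so each again encodes a column.

\begin{defi}
The filling $\psi_{\M,\N}(M)$ is obtained by interchanging $S$ and $L$ as follows. The pure columns of $B$ are refilled according to $w^*$. All other entries move with their rows.
\end{defi}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $N=\psi_{\M,\N}(M)$. The segments keep their lengths, so $N$ has column sums $\bc$. Passing from $w$ to $w^*$ exchanges the numbers of $\up$'s and $\dn$'s, so $N$ has row sums $\br'$. By (B) and $w^{**}=w$, we have $\psi_{\N,\M}(N)=M$. As before, it suffices to prove $\nel(N)\ge\nel(M)$ in the two cases of Lemma~\ref{lem:two}.

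Consider case (a). If the occupied hot cell is in a mixed column, its entry remains in $L$. If it is in a pure column, then both cells of that column are hot, and one of them is occupied in $N$. Either way, $\nel(N)\ge k+1$.

In case (b), the chain uses the lower cell of a pure column $i$ and the upper cell of a pure column $j>i$. So $w$ has a $\dn$ in segment $i$ and a $\up$ in segment $j$. The part of $w$ that starts and ends with these letters contains a factor $\dn\up$. Its two letters lie in segments $i'$ and $j'$ with $i\le i'<j'\le j$. By \eqref{eq:factors}, the lower cell of column $i'$ and the upper cell of column $j'$ are occupied in $N$. Substitute them for the two cells of the chain in $B$. The result is increasing, and it is a diagonal because rows are intervals. Thus $N$ has a chain of size $\nel(M)$.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

\noindent$\bullet$\ \emph{The hypothesis on exceptional rows.}
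In the proofs of the two theorems, this hypothesis is used only to obtain \eqref{eq:convex}. Nothing is required of $S$ and $L$ themselves, and both may be exceptional. The hypothesis cannot simply be dropped: \cite[Section~5]{PY} shows that the conclusions of both theorems can fail for general polyominoes with nested rows.

\medskip
\noindent$\bullet$\ \emph{Row sums of general 01-fillings.}
The map $\psi$ need not take 01-fillings to 01-fillings. For instance, it turns the segments $\up\dn$ and $\dn$ into $\up\up$ and $\dn$. This cannot be repaired, since no bijection on general 01-fillings preserves $\nel$ together with both the row and the column sums; see~\cite{Rubey} and \cite[Section~2]{PY}.

\medskip
\noindent$\bullet$\ \emph{Comparison with the bijection of Poznanovi\'c and Yan.}
Their map leaves the whole block in place whenever doing so happens to preserve $\nel$. Otherwise it makes a correction based on \emph{problem cells}, which depend on the entries of the block. Mixed columns play the role of problem cells here, but they do not depend on those entries, and their entries are exchanged whether or not a correction is needed. This is why one rule suffices and why its invertibility is immediate.

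\end{document}
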